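\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Cr}{C_r^*}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}

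\title[Invariant $C^*$-subalgebras rigidity]{On invariant $C^*$-subalgebras rigidity for $C^*$-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable group $\G$ has the $C^*$-ISR property if every unital conjugation invariant $C^*$-subalgebra of $\Cr(\G)$ equals $\Cr(N)$ for a normal subgroup $N$. We prove this property for all groups with trivial amenable radical which are linear, have a non-zero $L^2$-Betti number, or have only countably many amenable subgroups. We also prove it for all finitely generated simple groups which are $C^*$-simple, and for iterated extensions of all these groups. In particular, Margulis' normal subgroup theorem extends to arbitrary invariant $C^*$-subalgebras. For a general $C^*$-simple group, we show that an invariant subalgebra comes from a normal subgroup if and only if it is simple, if and only if it is the range of a conditional expectation, if and only if it is generated by finitely supported elements.
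\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 22D25, 22E40, 46L10}
\keywords{invariant subalgebras, $C^*$-simple groups, linear groups, normal subgroup theorem, $L^2$-Betti numbers}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}\label{sec:intro}

Let $\G$ be a countable discrete group. It acts by conjugation on its von Neumann algebra $L(\G)$ and on its reduced $C^*$-algebra $\Cr(\G)$, and each normal subgroup $N\lhd\G$ generates an invariant subalgebra of both. When there are no other invariant subalgebras, every theorem about the normal subgroups of $\G$ becomes a theorem about operator algebras. After the works of Alekseev-Brugger~\cite{AB} and Chifan-Das~\cite{CD}, Kalantar-Panagopoulos~\cite{KP} proved that this happens in $L(\G)$ for lattices in products of higher rank simple Lie groups. Amrutam-Jiang~\cite{AJ23} named the phenomenon invariant subalgebras rigidity (ISR) and found it in hyperbolic groups and in groups with positive first $L^2$-Betti number, under suitable assumptions. Many further examples followed, see e.g., \cite{CDS,DJ,AKP}.

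This paper is about the corresponding problem for $\Cr(\G)$. By an \emph{invariant subalgebra} we mean a $C^*$-subalgebra of $\Cr(\G)$ which contains the unit and is normalized by $\G$.

\begin{definition}[\cite{AJ25}]
The group $\G$ has the \emph{$C^*$-ISR property} if every invariant subalgebra of $\Cr(\G)$ is equal to $\Cr(N)$ for some $N\lhd\G$.
\end{definition}

The main tool in the von Neumann setting, the conditional expectation onto the subalgebra, is not available here, and the $C^*$-algebraic classification in \cite{KP} assumes that an equivariant one exists. Without such an assumption, the $C^*$-ISR property was proved by Amrutam-Jiang~\cite{AJ25} for torsion-free acylindrically hyperbolic groups and their finite products, and by Amrutam~\cite{Amr} for $\mathrm{PSL}_n(\mathbb Z)$. The most general result so far is due to Amrutam-Klisse-Pagliero~\cite{AKP}. It covers finite products of inner $C^*$-selfless groups, a class which contains the groups with a topologically free extreme boundary and the Zariski dense subgroups of $\mathrm{PSL}_d(\mathbb R)$. In the other direction, a non-amenable group with the $C^*$-ISR property is $C^*$-simple \cite[Theorem~1.4]{AJ25}, so its amenable radical $\Rad(\G)$ is trivial. We show that this necessary condition is sufficient for a wide class of groups.

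\begin{theorem}\label{thm:classes}
Let $\G$ be a countable group with trivial amenable radical. Assume that there is a subnormal series $\{e\}=\G_0\lhd\G_1\lhd\cdots\lhd\G_n=\G$ in which each quotient $\G_i/\G_{i-1}$ satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item its finitely generated subgroups are linear, over arbitrary fields;
\item it has a non-zero $L^2$-Betti number in some degree;
\item it is acylindrically hyperbolic;
\item it has only countably many amenable subgroups;
\item it is $C^*$-simple and its normal subgroups are finitely generated;
\item it is amenable.
\end{enumerate}
Then $\G$ has the $C^*$-ISR property.
\end{theorem}

Already for $n=1$, this includes all linear groups with trivial amenable radical, the non-cyclic free Burnside groups of large odd exponent (see \cite[Section~6]{BKKO}), and every finitely generated simple group which is $C^*$-simple, such as Thompson's group $V$ \cite{LBMB18}. For lattices, we obtain a $C^*$-algebraic normal subgroup theorem with no hypothesis on the subalgebra.

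\begin{cor}\label{cor:lattices}
Let $\G$ be an irreducible lattice in a connected semisimple Lie group with trivial center, no compact factors and real rank at least two. Then every invariant subalgebra of $\Cr(\G)$ other than $\C1$ is equal to $\Cr(N)$ for a normal subgroup $N$ of finite index.
\end{cor}

Our next result holds for all $C^*$-simple groups.

\begin{theorem}\label{thm:general}
Let $\G$ be a countable $C^*$-simple group and let $\A\subseteq\Cr(\G)$ be an invariant subalgebra. The following are equivalent:
\begin{enumerate}
\item $\A=\Cr(N)$ for some $N\lhd\G$;
\item $\A$ is simple;
\item there is a conditional expectation from $\Cr(\G)$ onto $\A$, not necessarily equivariant;
\item $\A\cap\C\G$ is dense in $\A$.
\end{enumerate}
\end{theorem}

For example, for any $a\in\C\G$, the unital $C^*$-algebra generated by the conjugates of $a$ contains every group element in the support of $a$.

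Theorem~\ref{thm:classes} is deduced from an abstract criterion. Recall that a subgroup $\Lambda\le\G$ is \emph{confined} if some finite subset of $\G\setminus\{e\}$ meets all conjugates of $\Lambda$. We call a normal subgroup $N\lhd\G$ \emph{tame} if every finite subset of $N$ lies in a finitely generated subgroup $K\le N$ with the following property: whenever $\Lambda$ is a confined subgroup of $\G$ generated by conjugates of $K$, the quotient $\Lambda/\Rad(\Lambda)$ is $C^*$-simple. The trivial group counts as $C^*$-simple.

\begin{theorem}\label{thm:tame}
Let $\G$ be a countable $C^*$-simple group whose normal subgroups are tame. Then $\G$ has the $C^*$-ISR property.
\end{theorem}

We have not been able to remove the tameness assumption, so we do not settle whether every $C^*$-simple group has the $C^*$-ISR property. However, we know of no $C^*$-simple group for which the assumption fails. Such a group would have an infinitely generated normal subgroup containing many confined subgroups $\Lambda$ for which $\Lambda/\Rad(\Lambda)$ is not $C^*$-simple. The existence of any group $\Lambda$ of this kind was an open problem until the work of Le Boudec~\cite{LB}.

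The proofs in \cite{AJ25,Amr,AKP} isolate Fourier coefficients by means of elements in free or generic position. In particular, the groups treated there are products of mixed identity-free groups, which excludes Burnside groups and $V$. Our proofs need no free elements. On the other hand, \cite{AKP} also treats crossed products and subalgebras invariant under a normal subgroup, which we do not consider.

\subsection{Proof strategy and techniques}
Let $\A$ be an invariant subalgebra, and let $N$ be the subgroup generated by the supports of its elements. We show separately that $\A$ is simple, and that simplicity forces $\A=\Cr(N)$.

If $\A$ is simple, then a lemma of Kishimoto and Powers averaging imply that $N$ acts on $\A$ by inner automorphisms. Thus $\lambda(g)=u_gv_g$ for $g\in N$, with $u_g\in\A$ and $v_g\in\A'$. Such decompositions appear for invariant subfactors in \cite{CD,CDS,DJ}. We show that $v_g$ is a scalar. As in \cite{AJ23}, we conjugate one of two elements so that their product has no cancellation. Here the conjugates are taken in an ultrapower and need not be free.

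To prove simplicity, we show that $N$ fixes every maximal ideal of $\A$. If $g\in N$ moves a maximal ideal, then all states which vanish on that ideal stay at a definite distance from the canonical trace. We combine many such states, attached to different ideals, into one probability measure on $\G$ which violates Powers averaging. For Theorem~\ref{thm:general}, it suffices to order the ideals and to project successively to their stabilizers. For Theorem~\ref{thm:tame}, the measure is the law of a random walk whose steps lie in the stabilizers. The key point is a comparison of two trajectories of this walk modulo an amenable normal subgroup.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts on $C^*$-simplicity and on probability measures that we use. Section~\ref{sec:simple} deals with simple subalgebras and ranges of conditional expectations, and Section~\ref{sec:ideals} with the action on maximal ideals. The results stated above are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:homeo}, we apply Theorem~\ref{thm:tame} to groups of homeomorphisms and state the remaining question.

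\section{Preliminary technicalities}\label{sec:prelim}

All groups are discrete, and they are countable except for one ultrapower in Section~\ref{sec:simple}. We will use B.~H.~Neumann's lemma in the following form: if a group acts on a set, $E$ and $E'$ are finite subsets, and all points of $E$ have infinite orbits, then $gE\cap E'=\emptyset$ for some group element $g$.

\subsection*{Group operator algebras}
We write $\lambda$ for the left regular representation, $\tau$ for the canonical trace, and $\alpha_g(x)=\lambda(g)x\lambda(g)^*$. For a subgroup $\Lambda$, the canonical conditional expectations onto $\Cr(\Lambda)$ and $L(\Lambda)$ are both denoted by $\E_\Lambda$. If $\varphi$ is a state on $\Cr(\G)$, we write $\varphi(g)$ for $\varphi(\lambda(g))$, and we put $g\varphi=\varphi\circ\alpha_{g^{-1}}$. For $x\in L(\G)$, let
\[\supp(x)=\{g\in\G:\ \tau(\lambda(g)^*x)\ne0\}.\]
For a unital $*$-subalgebra $\A\subseteq L(\G)$, let $\supp(\A)$ be the union of the supports of its elements. This is a symmetric set containing $e$, and we denote by $N_\A$ the subgroup it generates. If $\A$ is invariant, then $N_\A$ is normal.

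\subsection*{\texorpdfstring{$C^*$}{C*}-simple groups}
Recall that the Furstenberg boundary $\partial_F\G$ is a compact $\G$-space on which the orbit closure of every probability measure contains all point masses. A $C^*$-simple group has trivial amenable radical, and a group with trivial amenable radical is i.c.c. We rely on the following known results.

\begin{theorem}\label{thm:known}
Let $\G$ be a countable group.
\begin{enumerate}
\item \textup{(\cite{KK,BKKO,Ken} and \cite[Theorem~4.5]{Haa})} Each of the following is equivalent to the $C^*$-simplicity of $\G$:
\begin{itemize}
\item $\G$ acts freely on $\partial_F\G$;
\item $\G$ has no amenable confined subgroup;
\item $\tau$ lies in the weak$^*$ closed convex hull of $\G\varphi$ for every state $\varphi$ on $\Cr(\G)$;
\item \textup{(Powers averaging)} for every finite $F\subseteq\G\setminus\{e\}$ and $\varepsilon>0$, there are $k_1,\dots,k_q\in\G$ with $\|\frac1q\sum_j\lambda(k_jfk_j^{-1})\|<\varepsilon$ for all $f\in F$.
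\end{itemize}
\item \textup{(\cite[Theorem~1.4]{BKKO})} If $N\lhd\G$, then $\G$ is $C^*$-simple if and only if both $N$ and its centralizer $C_\G(N)$ are $C^*$-simple.
\item \textup{(\cite[Lemmas~5.2 and~5.3]{BKKO})} If $N\lhd\G$ and $N$ is $C^*$-simple, then the action of $N$ on $\partial_FN$ extends to $\G$, and the fixed point set of each element of $\G\setminus C_\G(N)$ has empty interior.
\item \textup{(\cite[Theorems~1.5--1.7]{BKKO} and \cite[Theorem~2.35]{DGO})} Assume that $\Rad(\G)=\{e\}$. If $\G$ is linear, or has a non-zero $L^2$-Betti number, or has only countably many amenable subgroups, or is acylindrically hyperbolic, then $\G$ is $C^*$-simple.
\end{enumerate}
\end{theorem}

The following consequence is also known, see \cite{AK} and \cite[Proposition~2.1]{AJ25}.

\begin{lemma}\label{lem:Nsimple}
Let $\G$ be $C^*$-simple and let $\A$ be an invariant subalgebra. Then $\A\subseteq\Cr(N_\A)$, and the only $N_\A$-invariant closed ideals of $\A$ are $0$ and $\A$.
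\end{lemma}
\begin{proof}
Put $N=N_\A$. For $a\in\A$, the elements $a$ and $\E_N(a)$ have the same Fourier coefficients, so they are equal. Since $N$ is $C^*$-simple, Powers averaging shows that $\tau(a)1$ is a norm limit of convex combinations of $N$-conjugates of $a$. Apply this to a non-zero positive element of the ideal.
\end{proof}

Let $\cS$ be the class of countable groups $\Lambda$ such that $\Lambda/\Rad(\Lambda)$ is $C^*$-simple. Dividing by an amenable normal subgroup does not affect membership in $\cS$. The next lemma is a relative version of an argument of Haagerup~\cite{Haa}; compare \cite{Ursu}.

\begin{lemma}\label{lem:averaging}
Let $D\lhd\Lambda\le\G$ with $D\in\cS$. Let $Z\le\Lambda$ be the preimage of the centralizer of $D/\Rad(D)$ in $\Lambda/\Rad(D)$. For every state $\varphi$ on $\Cr(\G)$, the weak$^*$ closure of $D\varphi$ contains a state which vanishes on $\Lambda\setminus Z$.
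\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(3) and Baire's theorem, $\Lambda$ acts on the space $Y=\partial_F(D/\Rad(D))$, and some point $y\in Y$ is moved by every element of $\Lambda\setminus Z$. Extend $\varphi|_{\Cr(\Lambda)}$ to a state $\tilde\varphi$ on $C(Y)\rtimes_r\Lambda$. Choose a net $(d_i)$ in $D$ such that $d_i\tilde\varphi|_{C(Y)}\to\delta_y$. After passing to a subnet, $d_i\tilde\varphi\to\tilde\psi$ and $d_i\varphi\to\psi$, and these limits agree on $\Cr(\Lambda)$. Given $g\in\Lambda\setminus Z$, take $h\in C(Y)$ with $0\le h\le1$ and $h(y)=1$, whose support is disjoint from its translate by $g$. Then $\psi(g)=\tilde\psi(h\lambda(g)h)=0$.
\end{proof}

Note that $Z=\Rad(\Lambda)$ when $D=\Lambda$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item Suppose that $\Rad(\Lambda)=\{e\}$ and that $F\subseteq\Lambda\setminus\{e\}$ is finite. There is a finite set $E\subseteq\Lambda$ such that $F\subseteq K\setminus\Rad(K)$ for every subgroup $K$ containing $E$.
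\item The class $\cS$ is closed under increasing unions and under extensions.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $f\in F$, finitely many conjugates of $f$ generate a non-amenable group. Let $E$ consist of $F$ and the conjugating elements.

(2) In both cases we may divide the ambient group $\Lambda$ by its radical, and so assume that $\Rad(\Lambda)=\{e\}$.

Let $\Lambda$ be an increasing union of groups $\Lambda_n\in\cS$, and let $\varphi$ be a state on $\Cr(\Lambda)$. By (1), any finite $F\subseteq\Lambda\setminus\{e\}$ lies in some $\Lambda_n\setminus\Rad(\Lambda_n)$. By Lemma~\ref{lem:averaging}, the closure of $\Lambda\varphi$ contains a state vanishing on $F$. Hence it contains $\tau$, and $\Lambda$ is $C^*$-simple.

Now let $N\lhd\Lambda$ with $N,\Lambda/N\in\cS$. The normal subgroups $N$ and $C=C_\Lambda(N)$ have trivial radical. So $N$ is $C^*$-simple and $C\cap N=\{e\}$. The map from $C$ to the $C^*$-simple group $(\Lambda/N)/\Rad(\Lambda/N)$ has amenable, hence trivial, kernel and normal image. By Theorem~\ref{thm:known}(2), first $C$ and then $\Lambda$ is $C^*$-simple.
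\end{proof}

\subsection*{From states to probability measures}
Let $\Prob(\G)$ be the set of finitely supported probability measures on $\G$. For $m\in\Prob(\G)$ and $g\in\G$, put
\[\rho(m,g)=\sum_{t\in\G}\sqrt{m(g^{-1}t)\,m(t)}=\langle\lambda(g)\sqrt m,\sqrt m\rangle.\]
This is the Hellinger affinity of $m$ and its translate. Note that $\rho(m,\cdot)$ is given by a state on $\Cr(\G)$. We record some standard properties.

\begin{lemma}\label{lem:affinity}
Let $m,m'\in\Prob(\G)$ and $g,t\in\G$.
\begin{enumerate}
\item The function $\rho(\cdot,g)$ is concave, and $\rho(\delta_t*m,g)=\rho(m,t^{-1}gt)$.
\item We have $\rho(m*m',g)\ge\rho(m,g)$.
\item If a map $\pi\colon\G\to\G$ satisfies $\pi(gs)=g\pi(s)$ for all $s\in\G$, then $\rho(\pi_*m,g)\ge\rho(m,g)$.
\item Let $\varphi$ be a state on $\Cr(\G)$ vanishing off a subgroup $Z$. For every finite $E\subseteq\G$ and $\eta>0$, there is $\nu\in\Prob(Z)$ with $\rho(\nu,s)\ge|\varphi(s)|-\eta$ for all $s\in E$.
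\item Let $\G$ be $C^*$-simple, let $F\subseteq\G\setminus\{e\}$ be finite and let $\varepsilon>0$. There are $k_1,\dots,k_q\in\G$ such that every state $\varphi$ on $\Cr(\G)$ satisfies $\sum_{f\in F}|\varphi(k_jfk_j^{-1})|<\varepsilon$ for at least one $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the concavity of $(x,y)\mapsto\sqrt{xy}$ and a change of variables. The measure $m*m'$ is a convex combination of right translates of $m$, all of which have the same affinity as $m$. This gives (2). For (3), apply the Cauchy-Schwarz inequality on each fiber of $\pi$.

In (4), the restriction of $\varphi$ to $\Cr(Z)$ is a weak$^*$ limit of convex combinations $\sum_ic_i\langle\,\cdot\,\xi_i,\xi_i\rangle$, where the $\xi_i\in\ell^2(Z)$ are finitely supported unit vectors. For $\nu=\sum_ic_i|\xi_i|^2$, the Cauchy-Schwarz inequality gives $|\sum_ic_i\langle\lambda(s)\xi_i,\xi_i\rangle|\le\rho(\nu,s)$. This handles $s\in E\cap Z$, and there is nothing to prove for $s\notin Z$.

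Finally, Powers averaging provides $k_1,\dots,k_q$ such that
\[\frac1q\sum_{j=1}^q\sum_{f\in F}\rho(\nu,k_jfk_j^{-1})\le\frac\varepsilon2\qquad\text{for all }\nu\in\Prob(\G).\]
By (4) with $Z=\G$, the same bound holds with $|\varphi(\cdot)|$ in place of $\rho(\nu,\cdot)$. This proves (5).
\end{proof}

\section{Simple invariant subalgebras}\label{sec:simple}

We begin with a statement about tensor product decompositions in which every group element is an elementary tensor.

\begin{prop}\label{prop:tensor}
Let $\G$ be a countable group with trivial amenable radical, and let $\cP,\cQ\subseteq L(\G)$ be commuting von Neumann subalgebras. Assume that for each $g\in\G$ there are unitaries $u_g\in\cP$ and $v_g\in\cQ$ with $\lambda(g)=u_gv_g$. Then $N_\cP\cap N_\cQ=\{e\}$.
\end{prop}
\begin{proof}
The algebras $\cP$ and $\cQ$ generate the factor $L(\G)$. So they are factors, $\cP\cap\cQ=\C1$, and the trace preserving expectation onto either one restricts to $\tau$ on the other. It follows that $g\mapsto u_g$ and $g\mapsto v_g$ are homomorphisms up to scalars of modulus one. Both algebras are normalized by $\G$.

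Suppose that $e\ne b\in N_\cP\cap N_\cQ$. Write
\[b=s_1\cdots s_\ell=s_1'\cdots s_\ell',\qquad s_i\in\supp(\cQ),\quad s_i'\in\supp(\cP),\]
and put $\varepsilon=1/(7\ell)$. For each $s\in\{s_i^{\pm1}\}$, choose an element of $\cQ$ whose Fourier coefficient at $s$ is $1$. Do the same in $\cP$ for each $s\in\{(s_i')^{\pm1}\}$. Take a finite set $F\subseteq\G$ containing $e$, $b$ and all these $s$, such that each of the chosen operators is within $\varepsilon$, in $\|\cdot\|_2$, of the truncation of its Fourier series to $F$.

By Lemma~\ref{lem:local}(1), there is a finitely generated subgroup $H\supseteq F$ with $F^{-1}F\cap\Rad(H)=\{e\}$. The group $\bar H=H/\Rad(H)$ is i.c.c. So Neumann's lemma gives a sequence $(k_n)$ in $H$ such that
\begin{equation}\label{eq:escape}
k_nfk_n^{-1}\Rad(H)\to\infty\ \text{ in }\bar H\qquad\text{for all }f\in F^{-1}F\setminus\{e\}.
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $L(\G)^\omega$ be the tracial ultrapower and let $G=\G^\omega$ be the ultrapower of the group. They contain $L(\G)$ and $\G$, respectively, as constant sequences. The unitaries $\lambda(c)=(\lambda(c_n))_n$, for $c=(c_n)_n\in G$, are orthonormal, so we may view $\ell^2(G)$ as a subspace of $L^2(L(\G)^\omega)$. Conjugation by $(k_n)_n$ defines embeddings $\G\to G$ and $L(\G)\to L(\G)^\omega$, both denoted by $\theta$. We have $\theta(L(\G))\subseteq\ell^2(G)$, $\theta(\cP)\subseteq\cP^\omega$ and $\theta(\cQ)\subseteq\cQ^\omega$.

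Let $G_0$ be the set of $c\in G$ such that the coset $\G c$ has a finite orbit under right multiplication by $\G$. This set is closed under products, so
\[\Sigma=\{g\in\G:\ \theta(g)\in G_0\text{ and }\theta(g)^{-1}\in G_0\}\]
is a subgroup of $\G$.

\medskip\noindent
\textit{Claim 1: $b\notin\Sigma$.}

Otherwise, $\theta(b)H_0\theta(b)^{-1}\subseteq\G$ for a finite index subgroup $H_0\le H$. Put $b_n=k_nbk_n^{-1}\in H$. Since $H_0$ is finitely generated, there is $I\in\omega$ such that, for all $h\in H_0$, the element $b_nhb_n^{-1}$ does not depend on $n\in I$. For $m,n\in I$, the element $b_m^{-1}b_n$ centralizes $H_0$, so it has a finite conjugacy class in $H$ and trivial image in $\bar H$. This contradicts \eqref{eq:escape}.

\medskip\noindent
\textit{Claim 2: For $s\in\{s_i^{\pm1}\}$, the restriction of $\theta(u_s)\in\ell^2(G)$ to $G\setminus G_0$ has norm at most $2\varepsilon$.}

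Let $y\in\cQ$ be the element chosen for $s$, and let $y_F=\sum_{t\in F}y_t\lambda(t)$ be its truncation, so that $y_s=1$. Let $\Pi$ be the projection of $\ell^2(G)$ onto $\ell^2(\G\theta(F))$. Fix $g\in\G$. The unitary $u_g$ commutes with $\theta(y)$, and $u_g\theta(y_F)$ lies in the range of $\Pi$. Hence $\|(1-\Pi)(\theta(y_F)u_g)\|_2\le2\varepsilon$. The vector $\lambda(\theta(t))u_g$ is supported in $\theta(t)\G$. By \eqref{eq:escape}, these cosets are pairwise disjoint as $t$ ranges over $F$. Looking only at the coset $\theta(s)\G$, we get
\begin{equation}\label{eq:onecoset}
\|(1-\Pi)(\lambda(\theta(s))u_g)\|_2\le2\varepsilon.
\end{equation}

Let $\cK\subseteq\ell^2(G)$ be the closed left $L(\G)$-module generated by the vectors $\theta(u_t)$, $t\in F$. Consider the contraction $T\xi=\E_{\cP^\omega}(\theta(v_s)^*\xi)$ of $L^2(L(\G)^\omega)$, where $\E_{\cP^\omega}$ is the trace preserving expectation. For $h\in\G$ and $t\in F$,
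\[T\big(\lambda(h)\lambda(\theta(t))\big)=\tau\big(\theta(v_s)^*v_h\theta(v_t)\big)\,u_h\theta(u_t)\in\cK.\]
So $T$ maps the range of $\Pi$ into $\cK$. Also $T(\lambda(\theta(s))u_g)=\theta(u_s)u_g$. Therefore \eqref{eq:onecoset} gives $\dist(\theta(u_s)u_g,\cK)\le2\varepsilon$. Left multiplication by $v_g$ preserves $\cK$, and $v_g$ commutes with $\theta(u_s)$. Thus
\begin{equation}\label{eq:module}
\dist(\theta(u_s)\lambda(g),\cK)\le2\varepsilon\qquad\text{for all }g\in\G.
\end{equation}

Let $P$ be the projection onto $\cK$. The function $c\mapsto\|P\delta_c\|^2$ is constant on each coset $\G c$. Its sum over $\G\backslash G$ is the von Neumann dimension of $\cK$, which is at most $|F|$. In particular, it tends to zero at infinity in $\G\backslash G$. Write $\theta(u_s)=\xi_0+\xi_1$, with $\xi_0$ supported in $G_0$ and $\xi_1$ in its complement. By Neumann's lemma, finitely many cosets $\G c$ with $c\notin G_0$ can be moved simultaneously out of any finite subset of $\G\backslash G$ by a right translation from $\G$. Approximating $\xi_1$ by finitely supported vectors, we conclude that $\inf_{g\in\G}\|P(\xi_1\lambda(g))\|=0$. On the other hand, $\|P(\theta(u_s)\lambda(g))\|^2\ge1-4\varepsilon^2$ for all $g$ by \eqref{eq:module}. Hence $\|\xi_0\|^2\ge1-4\varepsilon^2$, which proves Claim 2.

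\medskip
Since $u_{s^{-1}}$ is a scalar multiple of $u_s^*$, Claim 2 for $s_i$ and $s_i^{-1}$ gives $\|u_{s_i}-\E_\Sigma(u_{s_i})\|_2\le3\varepsilon$. Exchanging the roles of $\cP$ and $\cQ$, we also have $\|v_{s_i'}-\E_\Sigma(v_{s_i'})\|_2\le3\varepsilon$. Now $\lambda(b)$ is a scalar multiple of $u_{s_1}\cdots u_{s_\ell}v_{s_1'}\cdots v_{s_\ell'}$. Replacing the factors one at a time by their expectations, which are contractions, we see that $\lambda(b)$ is within $6\ell\varepsilon<1$ of $L(\Sigma)$ in $\|\cdot\|_2$. So $b\in\Sigma$, contradicting Claim 1.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\G$ be $C^*$-simple and let $\A\subseteq\Cr(\G)$ be an invariant subalgebra. If $\A$ is simple, or is the range of a conditional expectation, then $\A=\Cr(N_\A)$.
\end{prop}
\begin{proof}
Let $I\lhd\G$ be the subgroup of elements which act on $\A$ by inner automorphisms. We first find a state $\varphi$ on $\Cr(\G)$ such that
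\begin{equation}\label{eq:outer}
\varphi(a\lambda(g))=0\qquad\text{for all }a\in\A\text{ and }g\in\G\setminus I.
\end{equation}

Assume that $\A$ is simple. Given $a_1,\dots,a_n\in\A$, $g_1,\dots,g_n\in\G\setminus I$ and $\varepsilon>0$, Kishimoto's lemma on outer automorphisms \cite[Lemma~3.2]{Kis} provides a positive $x\in\A$ of norm one with $\|xa_i\alpha_{g_i}(x)\|<\varepsilon$ for all $i$. Any state $\psi$ on $\Cr(\G)$ with $\psi(x)=1$ satisfies
\[|\psi(a_i\lambda(g_i))|=|\psi(xa_i\lambda(g_i)x)|<\varepsilon.\]
A weak$^*$ limit of such states satisfies \eqref{eq:outer}.

Assume instead that $\E\colon\Cr(\G)\to\A$ is a conditional expectation. Every amenable invariant von Neumann subalgebra of $L(\G)$ lies in $L(\Rad(\G))=\C1$ \cite[Theorem~A]{AHO}, so $\A$ has trivial center. The element $z=\E(\lambda(g))$ satisfies $za=\alpha_g(a)z$ for all $a\in\A$. Hence $z^*z$ and $zz^*$ are scalars, and $z$ is either zero or a multiple of a unitary implementing $\alpha_g$ on $\A$. Thus $\varphi=\tau\circ\E$ satisfies \eqref{eq:outer}.

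The states satisfying \eqref{eq:outer} form a closed convex $\G$-invariant set. By Theorem~\ref{thm:known}(1), this set contains $\tau$. This means that $\supp(\A)\subseteq I$, and so $N:=N_\A\subseteq I$. For $g\in N$, choose a unitary $u_g\in\A$ which implements $\alpha_g$ on $\A$, and put $v_g=u_g^*\lambda(g)$. Proposition~\ref{prop:tensor} applies to the group $N$ and the subalgebras $\cP=\A''$ and $\cQ=\A'\cap L(N)$ of $L(N)$. Since $N_\cP=N$, we get $N_\cQ=\{e\}$, i.e., $\cQ=\C1$. Therefore $\lambda(g)\in\A$ for all $g\in N$, and Lemma~\ref{lem:Nsimple} finishes the proof.
\end{proof}

\section{The action on maximal ideals}\label{sec:ideals}

Throughout this section, $\G$ is $C^*$-simple, $\A\subseteq\Cr(\G)$ is an invariant subalgebra, and $N=N_\A$. Let $X$ be the set of maximal two-sided ideals of $\A$. The group $\G$ acts on $X$ by $gp=\alpha_g(p)$, and we write $\G_p$ for the stabilizer of $p$. A subgroup \emph{moves} $p$ if it is not contained in $\G_p$. By Lemma~\ref{lem:Nsimple},
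\begin{equation}\label{eq:goal}
\text{if $N$ acts trivially on $X$, then $\A$ is simple.}
\end{equation}
For $p\in X$, let $S_p$ be the set of states on $\Cr(\G)$ which vanish on $p$. It is non-empty and weak$^*$ closed, and $gS_p=S_{gp}$.

\begin{lemma}\label{lem:detector}
\leavevmode
\begin{enumerate}
\item If $\varphi\in S_p$ and $gp\ne p$, then $\varphi(\lambda(g)^*a)=0$ for all $a\in\A$. In particular, $\varphi$ vanishes on $\G\setminus\G_p$.
\item For every finitely generated $K\le N$, there are a finite set $F\subseteq N\setminus\{e\}$ and $c>0$ such that
\[\sum_{f\in F}|\varphi(f)|\ge 2c\qquad\text{whenever $K$ moves $p$ and $\varphi\in S_p$.}\]
If $K$ is generated by the support of an element of $\A\cap\C\G$, then we can take $F\subseteq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $p+gp=\A$, we can write $a=x+\alpha_g(y)$ with $x,y\in p$. Then $\lambda(g)^*a=\lambda(g)^*x+y\lambda(g)^*$, and $\varphi$ vanishes on both terms by the Cauchy-Schwarz inequality.

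(2) The group $K$ lies in a subgroup generated by finitely many elements $g\in\supp(\A)$. If $K$ moves $p$, then one of them does. For each such $g$, choose $a\in\A$ with $\tau(\lambda(g)^*a)=1$. The element $\lambda(g)^*a-1$ of $\Cr(N)$ has trace zero, so it is within $1/2$ of a finite sum $\sum_{f\in F_g}c_f\lambda(f)$ with $F_g\subseteq N\setminus\{e\}$. If $gp\ne p$ and $\varphi\in S_p$, then (1) gives $\sum_{f\in F_g}|c_f||\varphi(f)|\ge1/2$. Let $F$ be the union of the sets $F_g$. For the last assertion, use multiples of the given element of $\A\cap\C\G$. No approximation is needed in that case, and $F_g\subseteq K$.
\end{proof}

We call a pair $(F,c)$ as in (2) a \emph{detector} for $K$. Given $K$ and a detector $(F,c)$, we fix $k_1,\dots,k_q\in\G$ as in Lemma~\ref{lem:affinity}(5) with $\varepsilon=c$, and we put
\[K_j=k_jKk_j^{-1},\qquad W_j(m)=\sum_{f\in F}\rho(m,k_jfk_j^{-1})\quad\text{for }m\in\Prob(\G).\]
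Then $(k_jFk_j^{-1},c)$ is a detector for $K_j$. The choice of the $k_j$ has two consequences:
\begin{gather}
\text{for every $m\in\Prob(\G)$, there is $j$ with $W_j(m)<c$;}\label{eq:powers}\\
\text{for every $p\in X$, there is $j$ with $K_j\subseteq\G_p$.}\label{eq:confined}
\end{gather}
Both propositions below are proved by constructing a measure which violates \eqref{eq:powers}. The building blocks come from the next lemma.

\begin{lemma}\label{lem:step}
Let $p\in X$, and suppose that some $\varphi\in S_p$ vanishes off a subgroup $Z$. For every finite $T\subseteq\G$, there is $\nu\in\Prob(Z)$ such that $W_j(\delta_t*\nu)\ge c$ whenever $t\in T$ and $K_j$ moves $tp$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:affinity}(1) and (4), we can choose $\nu\in\Prob(Z)$ such that
\[W_j(\delta_t*\nu)=\sum_{f\in F}\rho(\nu,t^{-1}k_jfk_j^{-1}t)\ge\sum_{f\in F}|(t\varphi)(k_jfk_j^{-1})|-c\]
for all $t\in T$ and all $j$. It remains to note that $t\varphi\in S_{tp}$.
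\end{proof}

\begin{prop}\label{prop:finite}
If a finitely generated subgroup $K\le N$ has a detector $(F,c)$ with $F\subseteq K$, then $K$ acts trivially on $X$.
\end{prop}
\begin{proof}
Suppose that $K$ moves $p_0$. Put $p_i=k_ip_0$ for $1\le i\le q$, so that $K_i$ moves $p_i$. Using coset representatives, choose maps $\pi_i\colon\G\to\G_{p_i}$ which commute with left multiplication by $\G_{p_i}$. Starting from $m_{q+1}=\delta_e$, define
\[m_i=\big((\pi_i)_*m_{i+1}\big)*\nu_i,\qquad i=q,q-1,\dots,1,\]
where $\nu_i$ is given by Lemma~\ref{lem:step} for $p_i$, $Z=\G$ and $T$ the support of $(\pi_i)_*m_{i+1}$. Note that $T\subseteq\G_{p_i}$.

If $K_j$ moves $p_i$, then $W_j(m_i)\ge c$ by concavity. If $K_j$ fixes $p_i$, then $k_jFk_j^{-1}\subseteq\G_{p_i}$, and so $W_j(m_i)\ge W_j(m_{i+1})$ by Lemma~\ref{lem:affinity}(2) and (3). Given $j$, let $i\ge1$ be the least index such that $K_j$ moves $p_i$. Then $W_j(m_1)\ge W_j(m_i)\ge c$. This holds for all $j$, contradicting \eqref{eq:powers}.
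\end{proof}

In general a detector need not lie in $K$, and the maps $\pi_i$ may then decrease $W_j$. In the next proof we use only convolutions, which never do so. The price is that the ideals get moved by the earlier steps, and we have to control where they go.

\begin{prop}\label{prop:tame}
If $N$ is tame, then $N$ acts trivially on $X$.
\end{prop}
\begin{proof}
Suppose that $g_0\in N$ moves $p_0\in X$, and let $(F_0,c_0)$ be a detector for $\langle g_0\rangle$. Then $F_0\ne\emptyset$. By Lemma~\ref{lem:local}(1), we can choose $K\le N$ as in the definition of tameness such that $F_0\subseteq K\setminus\Rad(K)$. Fix a detector $(F,c)$ for $K$, and let $K_j$ and $W_j$ be as above.

For $p\in X$, let $D_p\lhd\G_p$ be generated by those conjugates of $K$ which fix $p$. Put $R_p=\Rad(D_p)$, and let $Z_p\le\G_p$ be the preimage of the centralizer of $D_p/R_p$ in $\G_p/R_p$. These groups depend equivariantly on $p$. By \eqref{eq:confined}, every conjugate of $D_p$ contains one of the non-trivial groups $K_1,\dots,K_q$. So $D_p$ is confined, and $D_p\in\cS$ by the choice of $K$. By Lemmas~\ref{lem:averaging} and~\ref{lem:detector}(1),
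\begin{equation}\label{eq:central}
\text{each $S_p$ contains a state which vanishes off $Z_p$.}
\end{equation}
Applying this to $p_0$ and the detector $(F_0,c_0)$, we find an element
\[w\in Z_{p_0}\cap K\qquad\text{with}\qquad w\notin\Rad(K).\]

Let $(y_1,\dots,y_n)$ be a finite, possibly empty, sequence in $X$. A \emph{path} along it is a sequence $\mathbf t=(t_0,\dots,t_n)$ in $\G$ with $t_0=e$ and $t_{i-1}^{-1}t_i\in Z_{y_i}$ for all $i$. We say that $\mathbf t$ \emph{avoids} a subgroup $L$ if $L$ fixes each of the points $t_{i-1}y_i$, $1\le i\le n$. We write $\iota_{\mathbf t}(h)=t_n^{-1}ht_n$.

\medskip\noindent
\textit{Claim 1: Let $L$ be a conjugate of $K$, and let $\mathbf t,\mathbf t'$ be paths along $(y_1,\dots,y_n)$ which avoid $L$. Put $G=\langle\iota_{\mathbf t}(L),\iota_{\mathbf t'}(L)\rangle$. Then $\iota_{\mathbf t}(h)^{-1}\iota_{\mathbf t'}(h)\in\Rad(G)$ for all $h\in L$.}

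We use induction on $n$, the case $n=0$ being trivial. Let $\mathbf s,\mathbf s'$ be obtained from $\mathbf t,\mathbf t'$ by deleting the last entries, and put $G^-=\langle\iota_{\mathbf s}(L),\iota_{\mathbf s'}(L)\rangle$. The groups $\iota_{\mathbf s}(L)$ and $\iota_{\mathbf s'}(L)$ are conjugates of $K$ which fix $y_n$, so $G^-\subseteq D_{y_n}$. Hence $M=\Rad(G^-)R_{y_n}$ is an amenable normal subgroup of $G^-R_{y_n}$. The element $\iota_{\mathbf t}(h)$ is the conjugate of $\iota_{\mathbf s}(h)\in D_{y_n}$ by an element of $Z_{y_n}$, so the two are congruent modulo $R_{y_n}$. The same is true of $\iota_{\mathbf t'}(h)$ and $\iota_{\mathbf s'}(h)$. Therefore $G\subseteq G^-R_{y_n}$, and the induction hypothesis gives
\[\iota_{\mathbf t}(h)^{-1}\iota_{\mathbf t'}(h)\in G\cap M\subseteq\Rad(G).\]

\medskip\noindent
\textit{Claim 2: Let $L=kKk^{-1}$, and let $\mathbf t$ be a path along $(y_1,\dots,y_n)$ which avoids $L$. Put $y=t_n^{-1}kp_0$. Then no path along $(y_1,\dots,y_n,y)$ avoids $L$.}

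Suppose that one does, and let $\mathbf t'$ be obtained from it by deleting the last entry. Then $\mathbf t'$ avoids $L$ and $\iota_{\mathbf t'}(L)$ fixes $y$, so $\iota_{\mathbf t'}(L)\subseteq D_y$. The element $w'=kwk^{-1}$ of $L$ satisfies $\iota_{\mathbf t}(w')\in Z_y$, by the choice of $y$. Let $G$ be as in Claim 1, and consider
\[G'=\langle\iota_{\mathbf t}(w'),\iota_{\mathbf t'}(L)\rangle\le G\cap\G_y.\]
The element $\iota_{\mathbf t}(w')$ is central in $G'$ modulo the amenable normal subgroup $G'\cap R_y$. Hence $\iota_{\mathbf t}(w')\in\Rad(G')$.

By Claim 1, the maps $\iota_{\mathbf t}$ and $\iota_{\mathbf t'}$ induce the same homomorphism $\sigma\colon L\to G/\Rad(G)$. It is surjective and has amenable kernel. Since $G'$ contains $\iota_{\mathbf t'}(L)$, it surjects onto $G/\Rad(G)$. The image of $\Rad(G')$ is then amenable and normal, hence trivial. Thus $\sigma(w')=e$, and so $w'\in\Rad(L)$. This contradicts $w\notin\Rad(K)$ and proves Claim 2.

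\medskip
Start with the empty sequence and treat $j=1,\dots,q$ in turn. If some path along the current sequence avoids $K_j$, extend the sequence by Claim 2. Otherwise, leave it unchanged. An initial segment of a path avoiding $K_j$ also avoids $K_j$. So we end with a sequence $(y_1,\dots,y_n)$ along which no path avoids any of the groups $K_1,\dots,K_q$.

Using \eqref{eq:central}, choose $\nu_i\in\Prob(Z_{y_i})$ successively for $i=1,\dots,n$ by applying Lemma~\ref{lem:step} to $y_i$ and the support $T$ of $\delta_e*\nu_1*\cdots*\nu_{i-1}$. Let $\mathbf t$ be the random path whose increments $t_{i-1}^{-1}t_i$ are independent with laws $\nu_i$. Its endpoint has law $m=\nu_1*\cdots*\nu_n$.

Fix $j$, and let $I$ be the first index such that $K_j$ moves $t_{I-1}y_I$. It exists for every path. The event $\{I=i,\ t_{i-1}=t\}$ depends only on the first $i-1$ increments. If it has positive probability, then $K_j$ moves $ty_i$, and the conditional law of $t_n$ is $\delta_t*\nu_i*\cdots*\nu_n$. By Lemma~\ref{lem:affinity}(2) and the choice of $\nu_i$,
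\[W_j(\delta_t*\nu_i*\cdots*\nu_n)\ge W_j(\delta_t*\nu_i)\ge c.\]
The measure $m$ is a convex combination of these conditional laws, so $W_j(m)\ge c$ by concavity. This holds for all $j$, contradicting \eqref{eq:powers}.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition (1) implies (2) by Theorem~\ref{thm:known}(2), and it clearly implies (3) and (4). Each of (2) and (3) implies (1) by Proposition~\ref{prop:simple}.

Assume (4). Since Fourier coefficients are continuous, $N_\A$ is generated by the supports of the elements of $\A\cap\C\G$. By Lemma~\ref{lem:detector}(2) and Proposition~\ref{prop:finite}, each of these supports fixes every maximal ideal of $\A$. So (2) follows from \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Every invariant subalgebra is simple by Proposition~\ref{prop:tame} and \eqref{eq:goal}. Now apply Proposition~\ref{prop:simple}.
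\end{proof}

To check tameness, we use a stronger condition which behaves well under extensions. Let $\cC$ be the class of countable groups in which every normal subgroup $N$ has a finitely generated subgroup $H$ such that
\[H\le\Lambda\le N\quad\Longrightarrow\quad\Lambda\in\cS.\]
By Lemma~\ref{lem:local}(2), it is enough to check this for finitely generated $\Lambda$.

\begin{lemma}\label{lem:classC}
The class $\cC$ is closed under extensions and contains every countable group satisfying one of the conditions \textup{(a)--(f)} of Theorem~\ref{thm:classes}.
\end{lemma}
\begin{proof}
Let $\G_1\lhd\G$ with $\G_1,\G/\G_1\in\cC$, and let $N\lhd\G$. Take finitely generated subgroups $H_1\le N\cap\G_1$ and $H_2\le N\G_1/\G_1$ as in the definition of $\cC$. Let $H\le N$ be generated by $H_1$ and by lifts of finitely many generators of $H_2$. If $H\le\Lambda\le N$, then $\Lambda\cap\G_1$ and $\Lambda\G_1/\G_1$ belong to $\cS$. So $\Lambda\in\cS$ by Lemma~\ref{lem:local}(2).

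Now let $\G$ satisfy one of (a)--(f), and let $N\lhd\G$. In cases (a)--(d) we conclude by Theorem~\ref{thm:known}(4).

(a) Take $H=\{e\}$. If $\Lambda$ is a finitely generated linear group, then $\Rad(\Lambda)$ is virtually solvable, by the Tits alternative over a finitely generated field \cite{Tits}. Its Zariski closure in $\Lambda$ is again normal and virtually solvable, so $\Rad(\Lambda)$ is Zariski closed in $\Lambda$. Hence $\Lambda/\Rad(\Lambda)$ embeds in a quotient of linear algebraic groups, and it is linear.

(b) Call a group \emph{acyclic} if its $L^2$-Betti numbers vanish in all degrees. By \cite[Theorem~7.2]{Luck}, the following groups are acyclic: infinite amenable groups, groups with an acyclic normal subgroup, and directed unions of acyclic groups. So $N$ is not acyclic, and some finitely generated $H\le N$ lies in no finitely generated acyclic subgroup of $N$. If $H\le\Lambda\le N$ and $\Lambda$ is finitely generated, then $\Lambda$ is not acyclic, and $\Rad(\Lambda)$ is finite. Dividing by a finite normal subgroup multiplies the $L^2$-Betti numbers by its order, so $\Lambda/\Rad(\Lambda)$ is not acyclic either.

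(c) If $N$ is finite, take $H=N$. Otherwise, $N$ is acylindrically hyperbolic \cite[Corollary~1.5]{Osin}. Let $H$ be generated by two independent loxodromic elements for a non-elementary acylindrical action of $N$ on a hyperbolic space. Every $\Lambda$ between $H$ and $N$ is acylindrically hyperbolic. Hence $\Rad(\Lambda)$ is its maximal finite normal subgroup, and $\Lambda/\Rad(\Lambda)$ is acylindrically hyperbolic \cite[Lemma~5.10]{Hull}.

(d) Take $H=\{e\}$. The condition passes to subgroups and to their quotients by amenable normal subgroups.

In case (e), take $H=N$ and use Theorem~\ref{thm:known}(2). In case (f), take $H=\{e\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Lemma~\ref{lem:classC} and induction on $n$, we have $\G\in\cC$. In particular $\G\in\cS$, so $\G$ is $C^*$-simple. Let $N\lhd\G$, and let $H\le N$ be as in the definition of $\cC$. Every finite subset of $N$ lies in a finitely generated group $K$ with $H\le K\le N$. A non-trivial subgroup generated by conjugates of $K$ is conjugate to a group between $H$ and $N$, so it belongs to $\cS$. Thus $N$ is tame, and Theorem~\ref{thm:tame} applies.
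\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
By Margulis' normal subgroup theorem \cite{Mar}, every non-trivial normal subgroup of $\G$ has finite index. Since $\G$ is non-amenable, its radical is trivial. Moreover, $\G$ is linear via the adjoint representation. The result follows from Theorem~\ref{thm:classes}.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-ISR property for groups of homeomorphisms}\label{sec:homeo}

The proof of Theorem~\ref{thm:classes} did not use that tameness only concerns confined subgroups. We now give an application which does. A compact Hausdorff $\G$-space $Y$ is an \emph{extreme boundary} if every proper closed subset of $Y$ has a translate inside every non-empty open subset.

\begin{prop}
A countable $C^*$-simple group which acts faithfully on an extreme boundary has the $C^*$-ISR property.
\end{prop}
\begin{proof}
We may assume that $\G\neq\{e\}$, so that the extreme boundary $Y$ is infinite and has no isolated points. For topologically free actions, the result is due to Amrutam-Klisse-Pagliero~\cite{AKP}. So assume that some $g\ne e$ fixes a non-empty open set pointwise. For a non-empty open set $U$, let $\G(U)$ be the subgroup of elements fixing $Y\setminus U$ pointwise. Each $\G(U)$ contains a conjugate of $g$.

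We first note that no $\G(U)$ is amenable. Otherwise, for $y\in Y$, the group $\G_y^0$ of elements fixing a neighborhood of $y$ is amenable, being a directed union of groups conjugate into $\G(U)$. Choose two non-trivial elements with disjoint closed supports. Every $\G_y^0$ contains one of them, so these groups are confined. This contradicts Theorem~\ref{thm:known}(1).

By Theorem~\ref{thm:tame}, it suffices to show that every confined subgroup $\Lambda\le\G$ is $C^*$-simple. Fix $y_0\in Y$. Let $\Lambda'$ lie in the closure of the conjugacy class of $\Lambda$ in $\{0,1\}^\G$. Then $\Lambda'$ is confined, so it contains the commutator subgroup of some $\G(U)$ by \cite[Theorem~1.1]{LBMB23}. Shrinking $U$, we see that $\Lambda'$ contains a finitely generated non-amenable group supported in a closed set which misses $y_0$. Containing a given finitely generated group is an open condition. By compactness, there is a proper closed set $C\subseteq Y$ such that every conjugate of $\Lambda$ contains a non-amenable group supported in $C$.

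Given a non-empty open set $U$, choose $h\in\G$ with $hC\subseteq U$, and apply this to $h^{-1}\Lambda h$. We find that $\Lambda\cap\G(U)$ is non-amenable. A countable group of homeomorphisms with this property for all $U$ is $C^*$-simple \cite[Corollary~1.3]{LBMB18}.
\end{proof}

By Theorem~\ref{thm:general} and \cite[Theorem~1.4]{AJ25}, a positive answer to the following question would show that the $C^*$-ISR property is equivalent to $C^*$-simplicity for all non-amenable countable groups.

\begin{question}
Let $\G$ be a countable $C^*$-simple group. Is every invariant subalgebra of $\Cr(\G)$ simple?
\end{question}

Tameness enters our argument only through \eqref{eq:central}, so it would be enough to establish that statement without it.

\end{document}
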